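\documentclass[11pt,leqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate,1]{label=\textup{(\arabic*)}}

\theoremstyle{plain}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\NN}{\mathcal N}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\subjclass[2020]{47L10, 46H10, 46L05}

\begin{document}

\title[$L^p$ UHF algebras: simplicity and ideal structure]{UHF algebras of operators on $L^p$-spaces:\\ simplicity and ideal structure}
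\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An $L^p$ UHF algebra is an $L^p$-operator algebra containing a dense unital chain of full matrix algebras. We solve the simplicity problem for this class in the negative. For every $p\in[1,\infty)$ and every supernatural number we construct a semisimple amenable $L^p$ UHF algebra whose proper closed ideals form a copy of the interval $[0,1]$. For $p=2$ it is a $C^*$-algebra, an inductive limit of interval algebras. The same method places the cone over any separable $L^p$-operator algebra inside a proper ideal of an $L^p$ UHF algebra.

We also show that every Banach algebra with a dense unital chain of matrix algebras has a largest proper ideal. If such an algebra is a $C^*$-algebra, then it is either simple or has at least continuum many closed ideals.
\end{abstract}

\maketitle

\section{Introduction}

Glimm's UHF algebras \cite{Glimm} are the first examples of infinite-dimensional simple unital $C^*$-algebras that one meets. They are closures of unital chains of full matrix algebras, and their simplicity follows from the fact that an injective $*$-homomorphism is isometric. This argument is not available for other Banach algebras, where the norms on the matrix algebras can be distorted by similarities.

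Phillips \cite{Ph1} initiated the study of such algebras on $L^p$-spaces. He called a closed unital subalgebra of $B(L^p(\mu))$ an \emph{$L^p$ UHF algebra} if it contains a dense unital chain of subalgebras that are algebraically isomorphic to full matrix algebras \cite[Definition 3.4]{Ph1}. He proved simplicity for a large class of them. It includes the \emph{spatial} algebras, on which his proof of simplicity of the $L^p$ Cuntz algebras rests, and the infinite tensor products built from diagonal similarities \cite{Ph2}. The latter are already too numerous to be classified by countable structures, as Gardella and Lupini showed \cite{GL}. These results leave open whether \emph{every} $L^p$ UHF algebra is simple, and to our knowledge no non-simple example was known for any $p$.

We show that the answer is negative, even for amenable algebras and even for $C^*$-algebras. Ideals are always closed and two-sided. Theorems~\ref{thm:construction} and~\ref{thm:interval} give the following.

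\begin{thmx}\label{thm:A}
Let $p\in[1,\infty)$ and let $N$ be a supernatural number. There is a semisimple amenable $L^p$ UHF algebra of type $N$ whose proper ideals form a chain order isomorphic to $[0,1]$. For $p=2$ it is a $C^*$-algebra, an inductive limit of algebras $C([0,1],M_{k_n})$.
\end{thmx}

Thus a non-simple nuclear $C^*$-algebra may contain a dense unital chain of full matrix algebras, which of course cannot be self-adjoint. The construction accepts as input any separable $L^p$-operator algebra that can be contracted to the scalars. Varying the input, in Subsections~\ref{ssec:cones}--\ref{ssec:three}, we get:

\begin{thmx}\label{thm:B}
Let $p\in[1,\infty)$ and let $N$ be a supernatural number.
\begin{enumerate}
\item\label{B1} For every separable $L^p$-operator algebra $B$, the cone $C_0((0,1],B)$ embeds isometrically into a proper ideal of an $L^p$ UHF algebra of type $N$. If $p=2$ and $B$ is self-adjoint, this algebra may be taken to be a $C^*$-algebra.
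\item\label{B2} Let $C$ be a separable $C^*$-algebra which is homotopic to zero in an ideal-preserving way. Then some $C^*$-algebra is an $L^2$ UHF algebra of type $N$ whose lattice of proper ideals is isomorphic to the lattice of all ideals of $C$.
\item\label{B3} There is an $L^p$ UHF algebra of type $N$ with exactly one non-trivial ideal, and the square of this ideal is zero.
\end{enumerate}
\end{thmx}

Some features of Glimm's algebras do survive, and they explain the shape of these examples. We collect them from Propositions~\ref{prop:largest}, \ref{prop:tensor} and Theorem~\ref{thm:no_gaps}.

\begin{thmx}\label{thm:C}
Let $A$ be a Banach algebra with a dense unital chain of full matrix algebras.
\begin{enumerate}
\item $A$ has a unique normalized bounded trace $\tau$, and $\NN=\{a\in A:\tau(Aa)=0\}$ is the largest proper ideal of $A$.
\item If $A$ is an $L^p$ UHF algebra of tensor product type, then $\NN=0$.
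\item\label{C3} If $A$ is a $C^*$-algebra, then for any proper ideals $J\subsetneq I$ there is an ideal strictly between $J$ and $I$. Moreover, either $A$ is simple or it has at least continuum many ideals.
\end{enumerate}
\end{thmx}

By Theorem~\ref{thm:B}\ref{B3}, part \ref{C3} is special to $C^*$-algebras. We do not determine exactly which ideal lattices occur for $C^*$-algebras: Theorem~\ref{thm:B}\ref{B2} gives a sufficient condition and Theorem~\ref{thm:C}\ref{C3} a necessary one.

The main step is Proposition~\ref{prop:key}. It says that a diagonal matrix recording a contraction of a finite set to the scalars is close to a conjugate of a \emph{scalar} matrix, with one conjugating element for the whole set. We prove it in two stages. First we approximate by matrices that generate a nilpotent algebra. Approximation of this kind goes back to Herrero \cite{Herrero}. Nil algebras with semisimple closure were found in \cite{HNRRR}, and $C^*$-algebras with dense nil subalgebras were constructed by Read and by Skoufranis, see \cite{Skoufranis}. Our version is explicit and works for all $p$. Secondly, we approximate a nilpotent tuple with operator coefficients by a conjugate of truncated creation operators. This combines the idea of Rota's model \cite{Rota} with the familiar degeneration of a module to the direct sum of a submodule and the quotient. The inductive systems we use are of the kind studied by R{\o}rdam \cite{Rordam} and Kirchberg--R{\o}rdam \cite{KR}.

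Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:largest} contains the proof of Theorem~\ref{thm:C}. The approximation result is proved in Section~\ref{sec:approx} and turned into a construction in Section~\ref{sec:construction}. Section~\ref{sec:examples} is devoted to the examples.

\section{Preliminaries}\label{sec:prelim}

All algebras are complex and $p\in[1,\infty)$ is fixed, with conjugate exponent $q$. An algebra $\mathfrak n$ is \emph{nilpotent} if $\mathfrak n^\ell=0$ for some $\ell$. We will use Kaplansky's theorem \cite{Kaplansky}: every submultiplicative norm on $C(X)$, for $X$ compact Hausdorff, dominates the supremum norm.

\subsection{Matrices over $L^p$-operator algebras}

By an \emph{$L^p$-operator algebra} we mean a closed subalgebra $R\subseteq B(E)$, where $E=L^p(\mu)$ and $\mu$ is $\sigma$-finite. We call it unital if it contains the identity operator. The algebra $M_k$, with matrix units $e_{ij}$, is normed by its action on $\ell^p_k$, and $M_k\otimes R$ by its action on $\ell^p_k(E)$. Then $M_k\otimes M_l=M_{kl}$ isometrically and $\|a\otimes x\|=\|a\|\|x\|$, see \cite[Section 1]{Ph1}. A diagonal matrix with entries $0$ and $1$ is a \emph{coordinate projection}. If an element of $M_k\otimes R$ is block diagonal with respect to disjoint coordinate projections, its norm is the maximum of the norms of the blocks.

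\subsection{UHF algebras}

A \emph{supernatural number} is a formal infinite product $N=\prod_{n\geq1}d_n$ of integers $d_n\geq2$, remembered through the exponents of the primes in it.

\begin{defn}[{cf.\ \cite[Definition 3.4]{Ph1}}]
A \emph{Banach UHF algebra of type $N$} is a unital Banach algebra $A$ with subalgebras $\C1=D_0\subseteq D_1\subseteq\cdots$ whose union is dense, such that $D_n$ is algebraically isomorphic to $M_{k_n}$, where $k_n=d_1\cdots d_n$ and $\prod_n d_n=N$. If $A$ is also a unital $L^p$-operator algebra, it is an \emph{$L^p$ UHF algebra}.
\end{defn}

\begin{ex}[{\cite[Example 3.8, Definition 3.9]{Ph1}}]\label{ex:tensor}
Let $\sigma_n:M_{d_n}\to B(L^p(X_n))$ be unital homomorphisms, where the $X_n$ are probability spaces. The algebras
\[
D_n=\sigma_1(M_{d_1})\otimes\cdots\otimes\sigma_n(M_{d_n})\otimes1\subseteq B\Big(L^p\Big(\prod_m X_m\Big)\Big)
\]
generate an $L^p$ UHF algebra. Algebras isometrically isomorphic to these are said to be of \emph{tensor product type}. The basic example is the \emph{spatial} algebra $M_N^p$, the inductive limit of the algebras $M_{k_n}=B(\ell^p_{k_n})$ under the maps $a\mapsto1\otimes a$.
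\end{ex}

\section{The largest proper ideal}\label{sec:largest}

In this section $A$ is a Banach UHF algebra with chain $(D_n)$. As each $D_n$ is simple and contains the unit, the quotient of $A$ by a proper ideal is again a Banach UHF algebra.

\begin{prop}\label{prop:largest}
There is a unique bounded trace $\tau$ on $A$ with $\tau(1)=1$. The set
\[
\NN=\{a\in A:\tau(xa)=0\text{ for all }x\in A\}
\]
is the largest proper ideal of $A$.
\end{prop}
\begin{proof}
The normalized traces of the algebras $D_n$ are compatible. The normalized trace of $a\in D_n$ is an average of eigenvalues of $a$, so its modulus is at most $\|a\|$. This gives existence of $\tau$, and uniqueness follows from uniqueness on each $D_n$. By the trace property $\NN$ is an ideal, and $1\notin\NN$. If $J$ is a proper ideal, the trace of $A/J$ pulls back to $\tau$. Hence $\tau(J)=0$ and $J\subseteq\NN$.
\end{proof}

The following short argument shows that a non-simple example cannot be an infinite tensor product. For the algebras treated by Phillips the result is in \cite{Ph1}.

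\begin{prop}\label{prop:tensor}
Every $L^p$ UHF algebra of tensor product type is simple.
\end{prop}
\begin{proof}
We use the notation of Example~\ref{ex:tensor}. Let $a$ be a norm one element of an ideal $J$. Put $X'=\prod_{m\leq n}X_m$ and $X''=\prod_{m>n}X_m$, and write $D_n=D\otimes1$ with $D\subseteq B(L^p(X'))$. For large $n$ there is $b\in D$ with $\|a-b\otimes1\|<1/4$. Choose unit vectors $\xi\in L^p(X')$ and $\eta\in L^p(X')^*$ such that $\lambda=\eta(b\xi)$ has modulus greater than $1/2$.

The maps $V\zeta=\xi\otimes\zeta$ and $W=\eta\otimes1$ are contractions between $L^p(X'')$ and $L^p(X'\times X'')$. Hence $\Theta(z)=1\otimes WzV$ is a contraction on $B(L^p(X'\times X''))$, and $\Theta(x\otimes y)=\eta(x\xi)\,1\otimes y$. Every linear map on a full matrix algebra is an elementary operator, so there are finitely many $u_i,v_i\in D$ with $\sum_iu_ixv_i=\eta(x\xi)1$ for $x\in D$. Therefore
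\[
\Theta(z)=\sum_i(u_i\otimes1)z(v_i\otimes1)
\]
for $z\in\bigcup_mD_m$, and by continuity for $z\in A$. Thus $\Theta(a)\in J$. Since $\|\Theta(a)-\lambda1\|<1/4$, this element is invertible.
\end{proof}

When $\NN\neq0$, each $D_n$ carries two different algebra norms. Interpolating between them produces many seminorms on $A$.

\begin{lem}\label{lem:seminorms}
If $x\in\NN$ and $0<c<\|x\|$, there is a submultiplicative seminorm $\nu\leq\|\cdot\|$ on $A$ with $\nu(x)=c$.
\end{lem}
\begin{proof}
Write $|a|=\|a+\NN\|$. This is a submultiplicative seminorm on $A$, it is dominated by $\|\cdot\|$, and it is a norm on each $D_n$. For $s\geq1$ and $a\in D_n$ put
\[
\nu_{n,s}(a)=\inf\{\|b\|+s|b'|:b,b'\in D_n,\ a=b+b'\}.
\]
This norm is submultiplicative, because
\[
\|b_1b_2\|+s|b_1b_2'+b_1'b_2+b_1'b_2'|\leq(\|b_1\|+s|b_1'|)(\|b_2\|+s|b_2'|).
\]
We have $\nu_{n,s}\leq\|\cdot\|$, with equality for large $s$ as $D_n$ is finite-dimensional, and $\nu_{n,1}=|\cdot|$ on $D_n$. Also $\nu_{n,s}\leq\nu_{n,s'}\leq(s'/s)\nu_{n,s}$ for $s\leq s'$, so $\nu_{n,s}(a)$ is continuous in $s$.

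Take $x_n\in D_n$ with $x_n\to x$. For large $n$ we have $|x_n|<c<\|x_n\|$, so $\nu_{n,s_n}(x_n)=c$ for some $s_n$. The limit of $\nu_{n,s_n}$ along a free ultrafilter is a submultiplicative seminorm $\nu\leq\|\cdot\|$ on $\bigcup_nD_n$, and it extends to $A$. For large $n\geq m$ we have $|\nu_{n,s_n}(x_m)-c|\leq\|x_m-x_n\|$. Hence $|\nu(x_m)-c|\leq\|x_m-x\|$, and $\nu(x)=c$.
\end{proof}

\begin{thm}\label{thm:no_gaps}
Assume that $A$ is a $C^*$-algebra. For every $x\in\NN$ the numbers $\|x+K\|$, where $K$ runs through the ideals of $A$, fill the interval $[0,\|x\|]$. For any proper ideals $J\subsetneq I$ there is an ideal strictly between $J$ and $I$.
\end{thm}
\begin{proof}
The endpoints are attained for $K=\NN$ and $K=0$. Given $0<c<\|x\|$, take $\nu$ from Lemma~\ref{lem:seminorms} and let $K$ be its kernel. Then $\nu$ induces a submultiplicative norm on the $C^*$-algebra $A/K$ which is dominated by the quotient norm. For $a\in A/K$, Kaplansky's theorem applied to $C^*(1,a^*a)$ gives
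\[
\|a\|^2=\|a^*a\|\leq\nu(a^*a)\leq\|a\|\,\nu(a).
\]
So $\nu$ is the quotient norm and $\|x+K\|=c$.

For the second assertion we pass to $A/J$ and assume $J=0$. Take a norm one element $x\in I\subseteq\NN$ and an ideal $K$ with $\|x+K\|=1/2$. The injective $*$-homomorphism $I/(I\cap K)\to A/K$ is isometric, so $\|x+I\cap K\|=1/2$. Hence $0\neq I\cap K\neq I$.
\end{proof}

\section{Approximation by conjugates of scalar matrices}\label{sec:approx}

Throughout this section $R$ is a unital $L^p$-operator algebra.

\subsection{Approximation by nilpotent tuples}

We start with a uniformly bounded nilpotent matrix for which the first basis vector is almost a reducing eigenvector with eigenvalue one.

\begin{lem}\label{lem:one_nilpotent}
For every $\delta>0$ there are $k\geq2$ and a nilpotent $T\in M_k$ such that $\|T\|\leq81$ and $\|T-e-fTf\|\leq\delta$, where $e=e_{11}$ and $f=1-e$.
\end{lem}
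\begin{proof}
Let $r\geq1$ and $k=3r+1$. Denote the standard basis of $\ell^p_k$ by $\delta_0,\dots,\delta_{3r}$, so that $e$ is the projection onto $\C\delta_0$. Define a nilpotent contraction $J$ by $J\delta_0=J\delta_{3r}=0$ and $J\delta_i=\delta_{i+1}$ for $1\leq i<3r$. Define a vector $\xi$ and a functional $\eta$ by
\[
\xi=r^{-1/p}\sum_{i=r+1}^{2r}\delta_i,\qquad
\eta(\delta_i)=r^{-1/q}\min\Big\{1,\frac ir,\frac{3r+1-i}r\Big\}.
\]
Then $\|\xi\|=1$, $\|\eta\|\leq3$, $\eta(\xi)=1$ and $\eta(\delta_0)=\delta_0^*(\xi)=0$. Moreover,
\[
\|J\xi-\xi\|=(2/r)^{1/p},\qquad\|\eta J-\eta\|\leq3/r,
\]
the latter because $\eta J-\eta$ has at most $3r$ non-zero coordinates, each of modulus at most $r^{-1-1/q}$.

Put $H\zeta=\zeta-(\delta_0^*-\eta)(\zeta)\,(\delta_0-\xi)$. Since $(\delta_0^*-\eta)(\delta_0-\xi)=2$, we have $H^2=1$. Also $H\delta_0=\xi$, $\delta_0^*H=\eta$ and $\|H\|\leq9$. The matrix $T=HJH$ is nilpotent, $\|T\|\leq81$, and
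\[
\|Te-e\|=\|H(J\xi-\xi)\|\leq9(2/r)^{1/p},\qquad
\|eT-e\|=\|(\eta J-\eta)H\|\leq27/r.
\]
As $T-e-fTf=(Te-e)+(eT-e)f$, it suffices to take $r$ large.
\end{proof}

\begin{lem}\label{lem:many_nilpotents}
For every $n\geq1$ there are $m$, coordinate projections $e_{11}=E_1<E_2<\dots<E_{n+1}=1$ in $M_m$, and matrices $T_1,\dots,T_n\in M_m$ generating a nilpotent algebra, such that
\begin{equation}\label{eq:82}
\Big\|\sum_{j=1}^n(T_j-E_j)\otimes h_j\Big\|\leq82\max_j\|h_j\|,\qquad h_1,\dots,h_n\in R.
\end{equation}
\end{lem}
\begin{proof}
Take $k,T,e,f$ from Lemma~\ref{lem:one_nilpotent} for $\delta=1/n$. In $M_m=M_k^{\otimes n}$ put
\begin{gather*}
E_j=1^{\otimes(j-1)}\otimes e^{\otimes(n-j+1)},\\
T_j=1^{\otimes(j-1)}\otimes T\otimes e^{\otimes(n-j)},\qquad
T_j'=1^{\otimes(j-1)}\otimes fTf\otimes e^{\otimes(n-j)}.
\end{gather*}
Then $\|T_j-E_j-T_j'\|\leq1/n$, and $T_j'$ lies in the corner determined by $E_{j+1}-E_j$. Thus $\sum_jT_j'\otimes h_j$ is block diagonal, of norm at most $81\max_j\|h_j\|$. This gives \eqref{eq:82}.

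We show by downward induction on $j$ that every product of $k^{n-j+1}$ factors from $\{T_j,\dots,T_n\}$ vanishes. For $j=n$ this is the equality $T^k=0$. For $j<n$, cut the product into $k$ blocks of length $k^{n-j}$. A block not containing $T_j$ is zero by the inductive hypothesis. If every block contains $T_j$, then the $j$-th tensor factor of the product is $T^i$ with $i\geq k$, because $T_{j+1},\dots,T_n$ have the identity in that position. So the product is zero in this case too.
\end{proof}

\subsection{Removing the coefficients}

The next lemma is where similarities enter. No bound on the conjugating element is claimed or needed.

\begin{lem}\label{lem:degeneration}
Let $\mathfrak n\subseteq M_m$ be a nilpotent subalgebra, let $y_1,\dots,y_r\in\mathfrak n\otimes R$ and let $\ep>0$. There are $l\geq1$, matrices $c_1,\dots,c_r\in M_l$ and an invertible $S\in M_l\otimes(M_m\otimes R)$ such that
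\[
\|S(c_i\otimes1)S^{-1}-e_{11}\otimes y_i\|<\ep,\qquad i=1,\dots,r.
\]
\end{lem}
\begin{proof}
Choose $\ell\geq2$ with $\mathfrak n^\ell=0$. Let $W$ be the set of words of length less than $\ell$ in the letters $1,\dots,r$. We put $l=|W|$ and index the rows and columns of $M_l$ by $W$, with the empty word $\varnothing$ first. Write $e=e_{\varnothing,\varnothing}$ and $f=1-e$. For $w=i_1\cdots i_s$ put $y_w=y_{i_1}\cdots y_{i_s}$, and put $y_\varnothing=1$. Define
\[
c_i=\sum_{|w|<\ell-1}e_{iw,w},\qquad v=\sum_{w\neq\varnothing}e_{\varnothing,w}\otimes y_w,\qquad u=1+v.
\]
Then $v^2=0$, so $u^{-1}=1-v$. Since $y_iy_w=0$ when $|w|=\ell-1$, we get
\[
v(c_i\otimes1)=\sum_{w\in W}e_{\varnothing,w}\otimes y_iy_w=(e\otimes y_i)u.
\]
Consequently,
\begin{equation}\label{eq:conjugate}
u(c_i\otimes1)u^{-1}=e\otimes y_i+(c_i\otimes1)(1-v)=e\otimes y_i+e_{i,\varnothing}\otimes1+z_i,
\end{equation}
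where
\[
z_i=fc_if\otimes1-\sum_{w\neq\varnothing}e_{i,w}\otimes y_w.
\]

Let $\mathfrak c$ be the span of the $e_{w',w}$ with $|w'|>|w|\geq1$, and put
\[
\mathfrak m=\mathfrak c\otimes1+fM_lf\otimes\mathfrak n\subseteq fM_lf\otimes M_m.
\]
This is an algebra of scalar matrices and $z_i\in\mathfrak m\otimes R$. The second summand is a nilpotent ideal of $\mathfrak m$ with nilpotent quotient, so $\mathfrak m$ is nilpotent. Therefore it is strictly upper triangular in a suitable basis. Rescaling this basis by the powers of a parameter, we find invertible elements $G_\lambda$ of the full matrix algebra $fM_lf\otimes M_m$ such that $G_\lambda aG_\lambda^{-1}\to0$ for all $a\in\mathfrak m$. Hence for one of them, say $G$, we have $\|Gz_iG^{-1}\|<\ep/2$ for all $i$.

Choose $\gamma>0$ with $\gamma\|G\|<\ep/2$ and put $S=(e\otimes1+\gamma G)u$. The first factor has inverse $e\otimes1+\gamma^{-1}G^{-1}$, so \eqref{eq:conjugate} yields
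\[
S(c_i\otimes1)S^{-1}=e\otimes y_i+\gamma G(e_{i,\varnothing}\otimes1)+Gz_iG^{-1}.
\]
The last two terms have norm less than $\ep/2$ each.
\end{proof}

\subsection{Contractible algebras}

\begin{defn}\label{def:contractible}
A \emph{contraction} of $R$ is a family $(\rho_t)_{t\in[0,1]}$ of unital endomorphisms of $R$ such that:
\begin{enumerate}
\item $t\mapsto\rho_t(g)$ is norm continuous for every $g\in R$;
\item $\rho_1=\id$ and $\rho_0(g)=\chi(g)1$ for a character $\chi$ with $\chi\circ\rho_t=\chi$ for all $t$;
\item $\id\otimes\rho_t$ is contractive on $M_k\otimes R$ for all $k$ and $t$.
\end{enumerate}
\end{defn}

\begin{prop}\label{prop:key}
Let $(\rho_t)$ be a contraction of $R$, let $F\subseteq R$ be finite and let $\ep>0$. For every sufficiently large $d$ there are $t_1,\dots,t_d\in[0,1]$ and an invertible $S\in M_d\otimes R$ such that
\begin{equation}\label{eq:key}
\dist\Big(\diag\big(\rho_{t_1}(g),\dots,\rho_{t_d}(g)\big),\ S(M_d\otimes1)S^{-1}\Big)<\ep,\qquad g\in F.
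\end{equation}
Moreover, $t_1=1$, some $t_i$ is $0$, and $\{t_1,\dots,t_d\}$ is $\ep$-dense in $[0,1]$.
\end{prop}
\begin{proof}
For $n>1/\ep$ put $s_j=1-(j-1)/n$, $j=1,\dots,n+1$, and $h_j(g)=\rho_{s_j}(g)-\rho_{s_{j+1}}(g)$. By uniform continuity we may fix $n$ so that $\|h_j(g)\|<\ep/164$ for $j\leq n$ and $g\in F$. Take $E_j,T_j\in M_m$ from Lemma~\ref{lem:many_nilpotents} and put $E_0=0$. Summation by parts gives
\[
\Delta(g):=\sum_{j=1}^{n+1}(E_j-E_{j-1})\otimes\rho_{s_j}(g)=\chi(g)1+\sum_{j=1}^nE_j\otimes h_j(g).
\]
By \eqref{eq:82}, the element $y_g=\sum_{j=1}^nT_j\otimes h_j(g)$ is within $\ep/2$ of $\Delta(g)-\chi(g)1$. All the $y_g$ belong to $\mathfrak n\otimes R$, where $\mathfrak n$ is the nilpotent algebra generated by $T_1,\dots,T_n$. So Lemma~\ref{lem:degeneration} provides $l$, $S$ and $c_g\in M_l$ with $\|S(c_g\otimes1)S^{-1}-e_{11}\otimes y_g\|<\ep/2$ for $g\in F$. It follows that
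\[
\chi(g)1+e_{11}\otimes(\Delta(g)-\chi(g)1)=e_{11}\otimes\Delta(g)+(1-e_{11})\otimes\chi(g)1
\]
is within $\ep$ of $S\big((c_g+\chi(g)1)\otimes1\big)S^{-1}$.

The displayed matrix is diagonal, with entries $\rho_{t_1}(g),\dots,\rho_{t_{lm}}(g)$. Here the $t_i$ do not depend on $g$, we have $t_1=1$, and every $s_j$ occurs among them. This proves the assertion for $d=lm$. For $d>lm$ put $t_i=0$ for $i>lm$, replace $S$ by $S\oplus1$, and extend the scalar matrices by $\chi(g)1$.
\end{proof}

\section{The construction}\label{sec:construction}

Let $R\subseteq B(E)$ be a unital $L^p$-operator algebra with a contraction $(\rho_t)$. Suppose that for each $n\geq1$ we have $d_n\geq2$ and a list $t_{n,1},\dots,t_{n,d_n}\in[0,1]$ with $t_{n,1}=1$. Put $k_n=d_1\cdots d_n$ and $A_n=M_{k_n}\otimes R$, with $A_0=R$. Identifying $A_n$ with $M_{d_n}\otimes A_{n-1}$, define
\begin{equation}\label{eq:connecting}
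\phi_n:A_{n-1}\to A_n,\qquad\phi_n(a)=\sum_{i=1}^{d_n}e_{ii}\otimes(\id\otimes\rho_{t_{n,i}})(a).
\end{equation}
These are unital homomorphisms. They are isometric, since the first diagonal block of $\phi_n(a)$ is $a$ and the others have norm at most $\|a\|$. We denote the inductive limit by $A$ and regard the $A_n$ as subalgebras of $A$.

Identify $\ell^p_{k_{n-1}}(E)$ with the first block of $\ell^p_{k_n}(E)$. This subspace is invariant for $\phi_n(a)$, which acts on it as $a$. Therefore $A$ acts unitally and isometrically on the completion $\ell^p(\N,E)$ of the union of these spaces. In this way $A$ is a unital $L^p$-operator algebra. If $p=2$, the algebra $R$ is self-adjoint and the $\rho_t$ preserve adjoints, then $A$ is a $C^*$-algebra.

\begin{thm}\label{thm:construction}
Assume that $R$ is separable, and let $N$ be a supernatural number. The lists can be chosen so that the $n$-th list contains $0$ and is $1/n$-dense in $[0,1]$, and $A$ is an $L^p$ UHF algebra of type $N$. Its largest proper ideal is
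\[
\NN=\overline{\bigcup_nM_{k_n}\otimes\ker\chi},
\]
and $A/\NN\cong M_N^p$. In particular, $A$ is not simple unless $R=\C1$.
\end{thm}
\begin{proof}
Fix a factorization $N=\prod_jm_j$ with $m_j\geq2$. Each $d_n$ will be the product of the next several unused factors $m_j$. In this way $d_n$ can be made as large as we wish, while $\prod_nd_n=N$.

Together with the lists we construct invertible elements $U_n\in A_n$, starting with $U_0=1$, and put
\[
D_n=U_n(M_{k_n}\otimes1)U_n^{-1}.
\]
As soon as $A_n$ is defined, we fix a dense sequence $(a_{n,j})_j$ in it. We will arrange that $D_{n-1}\subseteq D_n$ and
\begin{equation}\label{eq:density}
\dist(a_{i,j},D_n)<1/n\qquad\text{for }i<n,\ j\leq n.
\end{equation}
Then $(D_n)$ is a unital chain of matrix algebras with dense union, as required.

Suppose that $U=U_{n-1}$ is given and write $k=k_{n-1}$. Let $F\subseteq R$ be the finite set of matrix entries of the elements $U^{-1}a_{i,j}U\in M_k\otimes R$, for $i<n$ and $j\leq n$. Apply Proposition~\ref{prop:key} to $F$ and
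\[
\ep=\big(nk^2\|U\|\|U^{-1}\|\big)^{-1}\leq1/n.
\]
We obtain $d_n$, the $n$-th list, and an invertible $S\in M_{d_n}\otimes R$. Let $\widehat S\in A_n=M_{d_n}\otimes M_k\otimes R$ be $S$ placed in the first and third tensor factors, and put
\[
U_n=\phi_n(U)\widehat S.
\]
The element $\widehat S$ commutes with $1\otimes M_k\otimes1=\phi_n(M_k\otimes1)$. Hence
\[
\phi_n(D_{n-1})=U_n(1\otimes M_k\otimes1)U_n^{-1}\subseteq D_n.
\]

Let $b=U^{-1}a_{i,j}U$ with $i<n$ and $j\leq n$. Regard $\phi_n(b)$ as a $k\times k$ matrix over $M_{d_n}\otimes R$. Each of its entries is $\diag(\rho_{t_{n,1}}(g),\dots,\rho_{t_{n,d_n}}(g))$ for some $g\in F$. By \eqref{eq:key}, $\phi_n(b)$ is within $k^2\ep$ of $\widehat S(M_{k_n}\otimes1)\widehat S^{-1}$. Conjugating by $\phi_n(U)$ and using that $\phi_n$ is isometric, we get \eqref{eq:density}.

It remains to identify $\NN$. Since $\chi\circ\rho_t=\chi$, the contractive homomorphisms $\id\otimes\chi:A_n\to M_{k_n}$ induce a contractive homomorphism $\chi_\infty:A\to M_N^p$. The inclusions $M_{k_n}\otimes1\subseteq A_n$ induce an isometric right inverse $\iota$ of $\chi_\infty$. The bounded projection $\id-\iota\circ\chi_\infty$ maps $A$ onto $\ker\chi_\infty$ and $A_n$ onto $M_{k_n}\otimes\ker\chi$. So $\ker\chi_\infty$ is the closure of $\bigcup_nM_{k_n}\otimes\ker\chi$. As $M_N^p$ is simple, this ideal is maximal, and it equals $\NN$ by Proposition~\ref{prop:largest}.
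\end{proof}

\begin{rem}\label{rem:other_lists}
Apart from the assertion that the lists contain $0$ and are dense, the proof used only \eqref{eq:key} and $t_1=1$. So any other supply of lists with these two properties, for all $F$ and $\ep$ and all sufficiently large $d$, also leads to an $L^p$ UHF algebra with the same description of $\NN$.
\end{rem}

\section{Applications and examples}\label{sec:examples}

\subsection{Interval algebras}

Let $R=C[0,1]$ act by multiplication on $L^p[0,1]$, with the contraction $\rho_t(g)(s)=g(ts)$. Then $A_n=C([0,1],M_{k_n})$ with the norm $\max_s\|a(s)\|$. Let $A$ be the algebra given by Theorem~\ref{thm:construction}. For $r\in[0,1]$ put
\[
I_r=\overline{\bigcup_n\{a\in A_n:a|_{[0,r]}=0\}}.
\]
The following result completes the proof of Theorem~\ref{thm:A}.

\begin{thm}\label{thm:interval}
The map $r\mapsto I_r$ is an order reversing bijection from $[0,1]$ onto the set of proper ideals of $A$. The algebra $A$ is semisimple and amenable.
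\end{thm}
\begin{proof}
The maps $\phi_n$ preserve the seminorm $a\mapsto\max_{s\leq r}\|a(s)\|$. So $I_r$ is an ideal, and this seminorm extends to a continuous seminorm on $A$ that vanishes on $I_r$. It follows that the ideals $I_r$ are proper and pairwise distinct.

Let $L$ be a proper ideal of $A$. For each $n$ there is a non-empty closed set $F_n\subseteq[0,1]$ with $L\cap A_n=\{a\in A_n:a|_{F_n}=0\}$. We claim that
\begin{equation}\label{eq:quotient}
\|a+L\|=\max_{s\in F_n}\|a(s)\|=\dist(a,L\cap A_n),\qquad a\in A_n.
\end{equation}
The second equality follows by cutting $a$ off with scalar functions, and $\|a+L\|\leq\dist(a,L\cap A_n)$ is clear. For the remaining inequality fix $s\in F_n$. Choose unit vectors $\xi\in\ell^p_{k_n}$ and $\eta\in(\ell^p_{k_n})^*$ with $\eta(a(s)\xi)=\|a(s)\|$. Let $b\in A_n$ be the constant function whose value is the rank one contraction $\zeta\mapsto\eta(\zeta)\xi$, and define the scalar function $h=\eta(a(\cdot)\xi)$. Then $(ba)^jb=h^jb$ for all $j\geq1$. Write $1=\sum_iu_ibv_i$ with finitely many constant matrices $u_i,v_i$. We get
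\[
\|h^j1+L\|\leq K\|a+L\|^j,
\]
where $K$ does not depend on $j$. The formula $g\mapsto\|g1+L\|$ defines a submultiplicative norm on $C(F_n)$, so by Kaplansky's theorem $|h(s)|^j\leq\|h^j1+L\|$. Taking $j$-th roots gives $\|a(s)\|\leq\|a+L\|$, which proves \eqref{eq:quotient}.

If $x\in L$ and $a\in A_n$, then $\dist(a,L\cap A_n)\leq\|a-x\|$ by \eqref{eq:quotient}. Hence $L$ is the closure of $\bigcup_n(L\cap A_n)$. By \eqref{eq:connecting},
\[
F_{n-1}=\bigcup_{i=1}^{d_n}t_{n,i}F_n.
\]
As $t_{n,1}=1$, the sets $F_n$ decrease and $r=\max F_n$ does not depend on $n$. For $m>n$ we have $t_{m,i}r\in F_{m-1}\subseteq F_n$, and these points are dense in $[0,r]$. Thus $F_n=[0,r]$ for all $n$, and $L=I_r$.

In particular, the Jacobson radical of $A$ is $I_r$ for some $r$. If $r<1$, it contains a function $g\in A_0$ with $g(1)=1$, which is not quasinilpotent. So the radical is $I_1=0$.

Finally, averaging $w\otimes w^{-1}$ over the signed permutation matrices $w$ gives a diagonal of projective norm one for $M_{k_n}$, see \cite[Section 2]{Ph2}. Multiplying it by a contractive approximate diagonal for $C[0,1]$ gives a contractive approximate diagonal for $A_n$. The closure of an increasing union of subalgebras with uniformly bounded approximate diagonals is amenable \cite[Section 2.3]{Runde}.
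\end{proof}

\subsection{Cones}\label{ssec:cones}

Let $B\subseteq B(E)$ be a separable $L^p$-operator algebra. The algebra
\[
R=\{g\in C([0,1],B+\C1):g(0)\in\C1\}
\]
acts on $L^p([0,1],E)$, and the norm of $a\in M_k\otimes R$ is $\max_s\|a(s)\|$. So $\rho_t(g)(s)=g(ts)$ is a contraction of $R$, with $C_0((0,1],B)\subseteq\ker\chi$. Theorem~\ref{thm:construction} now gives Theorem~\ref{thm:B}\ref{B1}. Evaluating at $s=1$, we obtain:

\begin{cor}
Every separable $L^p$-operator algebra is a quotient of a closed subalgebra of an $L^p$ UHF algebra. Every separable $C^*$-algebra is a quotient of a $C^*$-subalgebra of a $C^*$-algebra that contains a dense unital chain of full matrix algebras.
\end{cor}

\subsection{Ideal-preserving zero homotopies}

Following \cite{KR}, a $C^*$-algebra $C$ is \emph{homotopic to zero in an ideal-preserving way} if there is a point-norm continuous path $(\rho_t)_{t\in[0,1]}$ of $*$-endomorphisms of $C$ with $\rho_0=0$, $\rho_1=\id$ and $\rho_t(J)\subseteq J$ for every ideal $J$ and every $t$. This class is large. For every separable nuclear $C^*$-algebra $B$, the algebra $B\otimes\mathcal O_2\otimes\mathcal K$ is a crossed product by $\mathbb Z$ of one of its members \cite{KR}.

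\begin{proof}[Proof of Theorem~\ref{thm:B}\ref{B2}]
Let $R$ be the algebra obtained by adjoining a new unit to $C$, represented faithfully and unitally on $\ell^2$. The unital extensions of the $\rho_t$ form a contraction of $R$ with $\ker\chi=C$. Let $A$ be the $C^*$-algebra given by Theorem~\ref{thm:construction}.

An ideal of an inductive limit of $C^*$-algebras is determined by its intersections with the building blocks, and every compatible sequence of ideals arises in this way. So the proper ideals of $A$ correspond to the sequences $(J_n)$ of proper ideals of $R$ satisfying
\[
J_{n-1}=\bigcap_{i=1}^{d_n}\rho_{t_{n,i}}^{-1}(J_n),\qquad n\geq1.
\]
Every list contains $0$ and $\rho_0^{-1}(J_n)=C$, so all the $J_n$ lie in $C$. For an ideal $J\subseteq C$ we have $\rho_t^{-1}(J)\supseteq J$, with equality for $t=1$. Hence the admissible sequences are exactly the constant sequences of ideals of $C$.
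\end{proof}

\subsection{An algebra with three ideals}\label{ssec:three}

For the last example we use shorter lists and a direct argument in place of Proposition~\ref{prop:key}.

\begin{proof}[Proof of Theorem~\ref{thm:B}\ref{B3}]
Let $z=e_{12}\in M_2$ and $R=\C1+\C z\subseteq B(\ell^p_2)$. The maps $\rho_t(\alpha1+\beta z)=\alpha1+t\beta z$ form a contraction of $R$. We check that the list $(1,0,\dots,0)$ satisfies \eqref{eq:key} for large $d$. By linearity it is enough to treat $g=z$.

The matrix $e_{11}-\frac1d1\in M_d$ has trace zero, so it equals a commutator $hc-ch$. Rescaling $h$ and $c$, we may assume that $\|c\|\leq1/d$. For $S=1+h\otimes z$ we get
\[
S(c\otimes1)S^{-1}=c\otimes1+\Big(e_{11}-\frac1d1\Big)\otimes z,
\]
which is within $2/d$ of $e_{11}\otimes z=\diag(z,0,\dots,0)$. By Remark~\ref{rem:other_lists}, the lists $(1,0,\dots,0)$ of suitable lengths define an $L^p$ UHF algebra $A$ of type $N$. Its largest proper ideal $\NN$ is the closure of $\bigcup_nM_{k_n}\otimes z$, so $\NN\neq0$ and $\NN^2=0$.

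The connecting maps send $b\otimes z$ to $\diag(b,0,\dots,0)\otimes z$. Thus $\NN$ is identified with the closure of the finite matrices in $B(\ell^p)$. Denote its matrix units by $E_{ij}$, and those of $M_{k_n}\otimes1\subseteq A$ by $e^{(n)}_{ij}$. For $x=(x_{ij})\in\NN$ we have
\[
\lim_{n\to\infty}e^{(n)}_{ii}\,x\,e^{(n)}_{jj}=x_{ij}E_{ij}.
\]
Indeed, this is clear for finite matrices, and it extends by density since the $e^{(n)}_{ii}$ are contractions. So every non-zero ideal contained in $\NN$ contains some $E_{ij}$. Multiplying by the $e^{(n)}_{i'j'}$, we see that it contains all of them and hence equals $\NN$. The ideals of $A$ are therefore $0$, $\NN$ and $A$.
\end{proof}

\end{document}
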